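\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\mcd}{mcd}
\newcommand\iZ{\operatorname{int}_{\Z}}

\begin{document}

\title[Mixed degree zero and one]{Classifying families of lattice polytopes of mixed degree zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mixed degree, mixed volume, hollow lattice polytopes}

\begin{abstract}
The mixed degree of a family of lattice polytopes measures how many of its members can be added without creating an interior lattice point. Nill described the families of more than $n$ polytopes in $\R^n$ of mixed degree zero, and Balletti and Borger described the families of $n$-dimensional polytopes of mixed degree one for $n\ge4$. Both results hold up to finitely many undetermined exceptions in each dimension. Here, we determine the exceptions. In mixed degree zero there are none with more than $n+1$ members, which answers a question of Nill, and those with $n+1$ members come from one inductive construction. In mixed degree one they are all contained in one of two explicit families. This completes the solution of a problem of Soprunov and answers a question of Balletti and Borger.
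\end{abstract}

\maketitle

\section{Definitions and motivation}

\subsection{Introduction}
A lattice polytope is \emph{hollow} if its relative interior contains no lattice point. Nill \cite{Nil} introduced the mixed degree in order to study families of lattice polytopes with many hollow Minkowski sums. He showed that $n$ polytopes in $\R^n$ have mixed degree zero exactly when their mixed volume is one. He also showed that a longer family of mixed degree zero consists of faces of a unimodular simplex, with finitely many exceptions for each $n$. Balletti and Borger \cite{BB} proved a similar finiteness theorem for full-dimensional polytopes of mixed degree one when $n\ge 4$, and they classified the triples in dimension three with the help of a computer.

In this paper we replace both finiteness theorems by classifications. Mixed degree zero is treated in Theorems~\ref{long} and~\ref{short}, and mixed degree one in Theorems~\ref{curve} and~\ref{one}. The proofs use neither computers nor finiteness results from the geometry of numbers.

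\subsection{Basic definitions}
A \emph{lattice polytope} in $\R^n$ is the convex hull of a non-empty finite subset of $\Z^n$. We write $\iZ(P)$ for the set of lattice points in the relative interior of $P$. A \emph{unimodular $k$-simplex} is a lattice polytope that is isomorphic, with respect to the lattice in its affine hull, to $\Delta_k:=\conv(0,e_1,\dots,e_k)$. The mixed volume is normalized by $\MV(\Delta_n,\dots,\Delta_n)=1$.

For a linear functional $u$, let $h_P(u)$ be the maximum of $u$ on $P$, and let $P^u$ be the face where it is attained. A rational subspace $L$ carries the lattice $L\cap\Z^n$. The quotient map $\R^n\to\R^n/L$ is denoted by $\pi_L$, and its target carries the lattice $\pi_L(\Z^n)$.

Let $P_1,\dots,P_m$ be lattice polytopes in $\R^n$. For $I\subseteq[m]:=\{1,\dots,m\}$ we put $P_I:=\sum_{i\in I}P_i$, with $P_\emptyset=\{0\}$. The family is \emph{proper} if $\dim P_{[m]}=n$ and no $P_i$ is a point. Two families are \emph{equivalent} if they differ by a common unimodular transformation, a permutation, and lattice translations of the individual members.

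\begin{definition}[\cite{Nil}]
The \emph{mixed codegree} $\mcd(P_1,\dots,P_m)$ is the least size of a non-empty set $I$ with $\iZ(P_I)\ne\emptyset$. It is $m+1$ if there is no such set. The \emph{mixed degree} is
\[\md(P_1,\dots,P_m):=\dim P_{[m]}+1-\mcd(P_1,\dots,P_m).\]
\end{definition}

We will often refer to the condition
\begin{equation}\label{star}
\dim P_I\ge|I|\quad\text{for all } I\subseteq[m] \text{ with } |I|\le n.
\end{equation}
For $m\ge n$, it says that any $n$ members have positive mixed volume.

\subsection{Relation to the unmixed degree}
The mixed degree of $n$ copies of an $n$-dimensional lattice polytope $P$ is the Ehrhart-theoretic degree of $P$. Batyrev and Nill \cite[Theorem~2.5]{BN} proved that this degree is at most one if and only if $P$ has a lattice projection onto $\Delta_{n-1}$ or is isomorphic to the \emph{exceptional simplex}
\[E_n:=\conv(0,2e_1,2e_2,e_3,\dots,e_n).\]
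For $n\ge3$, their theorem is the special case of Theorem~\ref{curve} in which all members are equal. We only use its classical planar case: \emph{a hollow lattice polygon has lattice width one or is isomorphic to $2\Delta_2$.}

\subsection{Motivation from algebraic geometry}
By Khovanskii's genus formula \cite{Kho}, $n-1$ full-dimensional Newton polytopes with hollow sum define a generic complete intersection curve of genus zero. On a suitable smooth toric variety, the adjoint divisor $K+D_1+\dots+D_{n-1}$ is negative on this curve. For ample divisors $D_i$ this situation is understood by adjunction theory \cite{YZ}, but our divisors are only nef and big. We turn the negativity into a single inequality between weighted degrees of monomials. The idea of working with positive relations among normal vectors comes from polyhedral adjunction theory \cite{DHNP} and from Batyrev's work on polytopes with empty Fine interior \cite{Bat}. No algebraic geometry is needed in the proofs.

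\subsection{Structure of the paper}
Section~2 states the results and compares them with earlier work. Section~3 contains the proofs. Numbered references to \cite{Nil} and \cite{BB} follow the arXiv versions.

\section{Results on the mixed degree}

\subsection{Mixed degree zero}
A proper family of mixed degree zero in $\R^n$ has $m\ge n$ members. For $m=n$ these are the families of mixed volume one \cite[Theorem~2.2]{Nil}, which are described inductively by the following result \cite{EG}.

\begin{theorem}[Esterov, Gusev]\label{EG}
If $\MV(P_1,\dots,P_n)=1$, then for some $1\le k\le n$ there are $k$ members that are translates of faces of one unimodular $k$-simplex, and the projections of the other members along this simplex have mixed volume one.
\end{theorem}

For $m>n$, the known result is \cite[Theorem~2.5]{Nil}.

\begin{theorem}[Nill]\label{Nill}
Fix $n$. With finitely many exceptions up to equivalence, a proper family of $m>n$ lattice polytopes in $\R^n$ of mixed degree zero consists of translates of faces of a unimodular $n$-simplex.
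\end{theorem}

Nill asked in \cite[Remark~2.6]{Nil} whether an exception can have more than $n+1$ members. It cannot.

\begin{theorem}\label{long}
A proper family $P_1,\dots,P_m$ in $\R^n$ with $m\ge n+2$ has mixed degree zero if and only if it satisfies \eqref{star} and its members are translates of faces of one unimodular $n$-simplex $Q$. In this case, $Q$ is a translate of $\conv(\iZ(P_J))$ for every $J\subseteq[m]$ with $|J|=n+2$.
\end{theorem}

The bound on $m$ is sharp for every $n\ge2$, as the family $[0,e_1],\dots,[0,e_n],[0,1]^n$ shows. So it remains to consider $m=n+1$. Such families also occur in recent work of Knupfer and Nill \cite[Section~2.3]{KN}, where those forming nef-partitions yield the building blocks of thin Gorenstein polytopes. We obtain all of them from the following construction.

\begin{definition}\label{ext}
Let $n=r+k$ with $r\ge0$ and $k\ge1$. Let $R_1,\dots,R_{r+1}$ be a proper family of mixed degree zero in $\R^r$, or a single point if $r=0$. Its sum has exactly one interior lattice point (see Proposition~\ref{basic}), and we translate so that this point is $0$. Choose an integral linear functional $u$ on $\R^r$ and integers $c_1,\dots,c_{r+1}$ with
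\[c_i\ge h_{R_i}(u),\qquad c_1+\dots+c_{r+1}=1.\]
The associated \emph{extension} is the family of $n+1$ lattice polytopes in $\R^r\times\R^k$ given by
\begin{align*}
\widehat R_i&:=\{(x,y)\;:\;x\in R_i,\ y\in(c_i-u(x))\Delta_k\}&&\text{for } 1\le i\le r+1,\\
\widehat R_i&:=\{0\}\times\Delta_k&&\text{for } r+2\le i\le n+1.
\end{align*}
\end{definition}

The possible choices are easy to list, because $h_{R_{[r+1]}}(u)\ge1$ for $u\neq0$. Either $u=0$, one $c_i$ equals $1$ and the others vanish; or $u$ is a non-zero lattice point of the polar polytope of $R_{[r+1]}$ and $c_i=h_{R_i}(u)$ for all $i$.

\begin{theorem}\label{short}
A proper family $P_1,\dots,P_{n+1}$ in $\R^n$ has mixed degree zero if and only if it satisfies \eqref{star} and, up to equivalence, there is an extension with $P_i\subseteq\widehat R_i$ for all $i$.
\end{theorem}

Like Theorem~\ref{EG}, this is an inductive classification, and it may produce the same family several times. Each step involves only finitely many choices, so Theorems~\ref{long} and~\ref{short} contain Theorem~\ref{Nill}.

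\begin{example}
Let $R_1=[-1,0]$, $R_2=[0,1]$ and $k=1$. For $u=\pm1$ the extension consists of two translates of a unimodular triangle and one of its edges. For $u=0$ it consists of a unit square and two non-parallel edges of it. The latter is the planar exception found in \cite{Nil}.
\end{example}

\subsection{Mixed degree at most one}
Now let all $P_i$ be $n$-dimensional. Then $\md(P_1,\dots,P_m)\le1$ means that $m\ge n-1$ and that the sum of any $n-1$ members is hollow. For $m=n$, Soprunov \cite{Sop,Prob} proved that
\begin{equation}\label{sop}
|\iZ(P_1+\dots+P_n)|\ge\MV(P_1,\dots,P_n)-1,
\end{equation}
and he asked for a description of the equality cases \cite[Section~5, Problem~2]{Prob}. These are the families of mixed degree at most one \cite[Proposition~2.9]{Nil}. For $n=2$ they are the pairs of hollow polygons, and for $n=3$ they are classified in \cite[Theorem~1.6]{BB}.

\begin{definition}
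A family of $n$-dimensional lattice polytopes $P_1,\dots,P_m$ in $\R^n$ is of \emph{type} (A), (B) or (C) if it satisfies the corresponding condition up to equivalence.
\begin{enumerate}[(A)]
\item One lattice projection $\R^n\to\R^{n-1}$ maps every $P_i$ onto $\Delta_{n-1}$.
\item $P_i\subseteq E_n$ for all $i$.
\item $P_1\subseteq2\Delta_n$ and $P_2=\dots=P_m=\Delta_n$.
\end{enumerate}
\end{definition}

In higher dimensions, the known result is \cite[Theorem~1.5]{BB}; see \cite[Remark~3.8]{BB} for longer families.

\begin{theorem}[Balletti, Borger]
Fix $n\ge4$. With finitely many exceptions up to equivalence, a family of $n$ lattice polytopes of dimension $n$ and mixed degree one is of type {\rm(A)}.
\end{theorem}

In \cite[Question~3.7]{BB} it is asked what the exceptions are. We first classify the hollow sums of $n-1$ polytopes, and then deduce the answer for any number of members.

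\begin{theorem}\label{curve}
Let $n\ge3$, and let $P_1,\dots,P_{n-1}$ be $n$-dimensional lattice polytopes in $\R^n$. Then $P_1+\dots+P_{n-1}$ is hollow if and only if the family is of type {\rm(A)}, {\rm(B)} or {\rm(C)}.
\end{theorem}

\begin{theorem}\label{one}
Let $n\ge4$ and $m\ge n-1$. A family of $n$-dimensional lattice polytopes $P_1,\dots,P_m$ in $\R^n$ has mixed degree at most one if and only if it is of type {\rm(A)}, {\rm(B)} or {\rm(C)}.
\end{theorem}

Since $E_n$ has normalized volume $4$, monotonicity of the mixed volume gives the following.

\begin{cor}
For $n\ge4$, equality holds in \eqref{sop} exactly for the families of type {\rm(A)}, {\rm(B)} or {\rm(C)}. If equality holds and the mixed volume is at least $5$, then the family is of type {\rm(A)}.
\end{cor}

\begin{example}
As is known from \cite{BB}, dimension three behaves differently. Consider the tetrahedra $\conv(\Delta_3\cup\{2e_i\})$ for $i=1,2,3$. Any two of them form a family of type (B), so the triple has mixed degree at most one. However, none of them is unimodular, and their edges of length two are linearly independent. Hence the triple is of none of the three types.
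\end{example}

Families of mixed degree one with lower-dimensional members are not treated here.

\section{Proofs}

\subsection{Mixed volumes and interior lattice points}
The mixed volume of lattice polytopes is a nonnegative integer, and it is multilinear and monotone. We use three more standard facts, see \cite[Chapter~5]{Sch} and \cite{EG}.

\begin{enumerate}
\item[(M1)] $\MV(P_1,\dots,P_n)>0$ if and only if \eqref{star} holds, if and only if there are segments $S_i\subseteq P_i$ with linearly independent directions. The endpoints of $S_i$ can be taken to be vertices of $P_i$.
\item[(M2)] If $P_1,\dots,P_k$ are parallel to a $k$-dimensional rational subspace $L$, then
\[\MV(P_1,\dots,P_n)=\MV(P_1,\dots,P_k)\cdot\MV(\pi_L(P_{k+1}),\dots,\pi_L(P_n)).\]
\item[(M3)] Given $P_1,\dots,P_{n-1}$ and a primitive integral functional $u$, let $w(u):=\MV(P_1^u,\dots,P_{n-1}^u)$, computed in $\ker u$. Only finitely many $w(u)$ are non-zero, and every lattice polytope $R$ satisfies
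\[\MV(R,P_1,\dots,P_{n-1})=\sum_u w(u)\,h_R(u).\]
Taking points for $R$ gives $\sum_u w(u)\,u=0$.
\end{enumerate}
The empty family in $\R^0$ has mixed volume one.

The next lemma is also known in substance. Part (2) is \cite[Corollary~3.2]{Nil}, and part (3) is the combinatorial form of the genus formula for curves \cite{Kho}; see also \cite{HJST}. We include the common proof.

\begin{lemma}\label{chi}
For lattice polytopes $P_1,\dots,P_m$ in $\R^n$ put
\[\chi:=1+\sum_{\emptyset\ne I\subseteq[m]}(-1)^{\dim P_I-|I|}\,|\iZ(P_I)|.\]
\begin{enumerate}
\item If $m>n$, then $\chi=0$.
\item If $m=n$, then $\chi=\MV(P_1,\dots,P_n)$.
\item If $m=n-1$ and $\dim P_{[m]}=n$, then $2\chi=\sum_u w(u)\,(1-h_{P_{[m]}}(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{McM}, the number of lattice points in $\sum_i\lambda_iP_i$, for $\lambda\in\Z_{\ge0}^m$, is a polynomial $f(\lambda)=\sum_\nu f_\nu\lambda^\nu$ of degree at most $n$. Let $\mathbf 1_I$ be the indicator vector of $I$. Ehrhart--Macdonald reciprocity \cite{BR} and inclusion-exclusion give
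\[\chi=\sum_{I\subseteq[m]}(-1)^{|I|}f(-\mathbf 1_I)=\sum_{\nu\in\Z_{\ge1}^m}(-1)^{|\nu|-m}f_\nu .\]
For $m>n$ all these terms vanish. The part of $f$ of degree $n$ is the volume of $\sum_i\lambda_iP_i$, which gives (2).

In case (3), the part of degree $n-1$ is half the sum of the relative volumes of the facets $\sum_i\lambda_iP_i^u$, see \cite[Chapter~5]{BR}. So $\lambda_1\cdots\lambda_m$ has coefficient $\frac12\sum_uw(u)$. The coefficient of $\lambda_i\cdot\lambda_1\cdots\lambda_m$ is $\frac12\MV(P_i,P_1,\dots,P_m)$. Now sum over $i$ and apply (M3).
\end{proof}

The equivalence in the following proposition is \cite[Theorem~2.2]{Nil}. Nill deduces it from Theorem~\ref{EG} and asks for a proof without that classification. We give such a proof.

\begin{proposition}\label{basic}
For lattice polytopes $P_1,\dots,P_m$ in $\R^n$ with $m\ge n\ge1$, the following are equivalent.
\begin{enumerate}
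\item The family is proper and has mixed degree zero.
\item $P_I$ is hollow whenever $1\le|I|\le n$.
\item Any $n$ members have mixed volume one.
\end{enumerate}
In this case \eqref{star} holds, every sum of $n+1$ members has exactly one interior lattice point, and every sum of $n+2$ members has exactly $n+1$.
\end{proposition}

\begin{proof}
The implication (1) $\Rightarrow$ (2) holds by definition, and (2) $\Rightarrow$ (3) follows from Lemma~\ref{chi}(2).

For (3) $\Rightarrow$ (2) we may assume $m=n$, and we use induction on $n$. Choose lattice segments $S_i\subseteq P_i$ as in (M1), and let $\emptyset\ne I\subsetneq[n]$. By monotonicity, the polytopes $P_i$ for $i\in I$ together with the segments $S_j$ for $j\notin I$ have mixed volume one. Let $\pi$ be the projection along the latter segments. By (M2), the $\pi(P_i)$ with $i\in I$ have mixed volume one, so $\pi(P_I)$ is hollow by induction. Thus $P_I$ is hollow. Lemma~\ref{chi}(2) now reads $1=1+|\iZ(P_{[n]})|$, so $P_{[n]}$ is hollow too.

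Finally, assume (2) and (3). Then \eqref{star} holds by (M1), and the family is proper. For $|J|=n+1$, Lemma~\ref{chi}(1) gives $0=1-|\iZ(P_J)|$. For $|J|=n+2$ it then gives $0=1-(n+2)+|\iZ(P_J)|$. This proves (1) and the remaining claims.
\end{proof}

\subsection{Mixed degree $0$ -- at least $n+2$ polytopes}
We begin with an observation on faces of a simplex. Split a family of faces into the \emph{components} of the graph in which two faces are adjacent if they share a vertex. The sum of a component is parallel to the face spanned by all its vertices and has the same dimension as this face. The dimension of the sum of the whole family is additive over the components.

Let $\eta_0:=y_1+\dots+y_k$ and $\eta_j:=-y_j$, for $j\in[k]$, be the outer facet normals of $\Delta_k$. For a lattice polytope $R\subset\R^k$, the number
\[\delta(R):=\sum_{j=0}^kh_R(\eta_j)\]
is the least $d\ge 0$ such that $R$ lies in a lattice translate of $d\Delta_k$.

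\begin{lemma}\label{line}
Let $P_1,\dots,P_{k-1}$ be faces of $\Delta_k$ with $\dim P_I>|I|$ for all $\emptyset\ne I\subseteq[k-1]$. If a lattice polytope $R\subset\R^k$ satisfies $\MV(R,P_1,\dots,P_{k-1})\le1$, then $R$ is a translate of a face of $\Delta_k$.
\end{lemma}

\begin{proof}
Fix $j$. The face $P_i^{\eta_j}$ is obtained from $P_i$ by deleting, if it is present, the vertex of $\Delta_k$ opposite to the facet with normal $\eta_j$. Hence every component $C$ of a subfamily of these faces satisfies
\[\dim\sum_{i\in C}P_i^{\eta_j}\ge\dim P_C-1\ge|C|.\]
By additivity and (M1), we get $w(\eta_j)\ge1$. Translate $R$ so that it contains $0$. Then $h_R\ge0$, and (M3) yields $\delta(R)\le\MV(R,P_1,\dots,P_{k-1})\le1$.
\end{proof}

Consider a proper family of mixed degree zero in $\R^n$. We call a non-empty index set $T$ \emph{tight} if $\dim P_T=|T|$. Let $L$ be the direction space of $P_T$. By (M2) and Proposition~\ref{basic}, the $P_t$ with $t\in T$ have mixed volume one in $L$. For the same reason, if $|T|<n$, then the $\pi_L(P_i)$ with $i\notin T$ form a proper family of mixed degree zero in $\R^n/L$.

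\begin{proof}[Proof of Theorem~\ref{long}]
If faces of $Q$ satisfy \eqref{star}, then any $n$ of them have mixed volume one, by (M1) and monotonicity. So the mixed degree is zero. Conversely, assume that the mixed degree is zero. Then \eqref{star} holds.

\smallskip
\emph{Step 1: subfamilies with $n+2$ members.} Let $|J|=n+2$ and $Q_J:=\conv(\iZ(P_J))$. For $i\in J$, let $p_i$ be the interior lattice point of the $n$-dimensional polytope $P_{J\setminus\{i\}}$. Then $p_i+P_i$ lies in the interior of $P_J$, so its vertices are among the $n+1$ points of $\iZ(P_J)$. Since $\dim P_J=n$, these points are affinely independent. Thus $Q_J$ is an $n$-simplex and each $p_i+P_i$ is a face of it. The mixed volume of $n$ faces of a lattice simplex is an integer multiple of the normalized volume of the simplex. Hence $Q_J$ is unimodular.

This simplex is unique. Indeed, suppose that all $P_i$ with $i\in J$ lie in a unimodular $n$-simplex $Q$, after translations. Then $\iZ(P_J)\subseteq\iZ((n+2)Q)$. The right side is the vertex set of a translate of $Q$, so $Q_J$ is this translate.

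\smallskip
\emph{Step 2: reductions.} By uniqueness, it suffices to treat $m=n+3$, since this case shows that $Q_J$ contains a translate of each further member. We use induction on $n$ and write $Q_i:=Q_{[m]\setminus\{i\}}$. If no set of size less than $n$ is tight, then Lemma~\ref{line}, applied to $P_1,\dots,P_{n-1}$, shows that $P_m$ is a translate of a face of $Q_m$, and we are done. This covers $n=1$.

Otherwise, let $T$ be an inclusion-minimal tight set with $k:=|T|<n$. Put $r:=n-k$ and $N:=[m]\setminus T$, so that $|N|=r+3$. Let $L$ be the direction space of $P_T$ and $\pi:=\pi_L$. By induction, we may translate the $P_s$ with $s\in N$ so that all $\pi(P_s)$ are faces of a unimodular $r$-simplex $\overline Q$. These faces have positive dimension.

Let $i\in N$, and regard the $P_t$ with $t\in T$ as faces of $Q_i$. By additivity and \eqref{star} each of their components is tight, so there is only one component. Hence $Q_i$ has a $k$-face $F_i$ parallel to $L$ that contains a translate of every $P_t$. Therefore $\pi(Q_i)$ is a unimodular $r$-simplex. It contains translates of the $r+2$ polytopes $\pi(P_s)$ with $s\in N\setminus\{i\}$. By uniqueness, we may translate $Q_i$ so that $\pi(Q_i)=\overline Q$. Then $\pi(F_i)$ is a vertex of $\overline Q$, and $Q_i$ has exactly one point over every other vertex. Since $|N|>r+1$, there are $i\ne j$ in $N$ with $\pi(F_i)=\pi(F_j)=:v$.

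\smallskip
\emph{Step 3: $Q_i$ and $Q_j$ are translates.} Let $N':=N\setminus\{i,j\}$, a set of size $r+1$. For $s\in N'$ choose lattice vectors $a_s,b_s$ with $P_s+a_s\subseteq Q_i$ and $P_s+b_s\subseteq Q_j$. Both lie in $L$, since a face of $\overline Q$ of positive dimension has no other translate inside $\overline Q$. For a vertex $q\ne v$ of $\overline Q$, let $d_q\in L$ be the point of $Q_j$ over $q$ minus the point of $Q_i$ over $q$. Then $d_q=b_s-a_s$ whenever $q\in\pi(P_s)$.

Suppose that the $d_q$ are not all equal. Then the vertices other than $v$ split into non-empty sets $W_1,W_2$ such that each $\pi(P_s)$ with $s\in N'$ lies in $\conv(W_1\cup\{v\})$ or in $\conv(W_2\cup\{v\})$. These faces have dimensions $|W_1|,|W_2|<r$. Condition \eqref{star} for the projected family gives $|N'|\le|W_1|+|W_2|=r$, which is false.

So we can translate $Q_j$ along $L$ to achieve $d_q=0$ for all $q$, and thus $a_s=b_s$ for all $s\in N'$. The $r+1$ polytopes $P_s+a_s$ are now faces of both simplices. By \eqref{star} they do not all lie in one $r$-face of $Q_i$, so together they have at least two vertices over $v$. Hence $F_i$ and $F_j$ share two vertices.

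By monotonicity, $F_j$ and any $k-1$ of the $P_t$ with $t\in T$ have mixed volume at most one in $L$. As $T$ is minimal, Lemma~\ref{line} applies to the simplex $F_i$ and shows that $F_j$ is a translate of $F_i$. Two translates of a simplex with two common vertices are equal. Thus $Q_i=Q_j$, and this simplex contains a translate of every member.
\end{proof}

\subsection{Mixed degree $0$ -- exactly $n+1$ polytopes}
The following lemma locates an interior point of the sum.

\begin{lemma}\label{vertex}
Let $P_1,\dots,P_{n+1}\subset\R^n$ satisfy \eqref{star}. Let $a\in P_{n+1}$, and let $S_i\subseteq P_i$, for $i\in[n]$, be segments with linearly independent directions. Then some vertex of the parallelepiped $a+S_1+\dots+S_n$ is an interior point of $P_{[n+1]}$.
\end{lemma}

\begin{proof}
Let $s_i$ be a direction vector of $S_i$, and put $a_{n+1}:=a$. We construct growing sets $J\subseteq[n]$ and endpoints $a_j$ of $S_j$, for $j\in J$, with the following property: the convex cone $C_J$ generated by the sets $P_j-a_j$, for $j\in J\cup\{n+1\}$, contains $V_J:=\operatorname{span}(s_j:j\in J)$. We start with $J=\emptyset$.

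If $J\ne[n]$, then $\dim C_J\ge|J|+1$ by \eqref{star}. Choose $b=\sum_j\beta_js_j\in C_J\setminus V_J$, and let $J'$ be the non-empty set of all $j\notin J$ with $\beta_j\ne0$. For $j\in J'$, choose the endpoint $a_j$ so that $S_j-a_j$ points in the direction $-\beta_js_j$. The cone $C_{J\cup J'}$ contains $V_J$, $b$ and all $-\beta_js_j$ with $j\in J'$. So it also contains each $\beta_js_j$ with $j\in J'$, and therefore $V_{J\cup J'}$.

In the end $C_{[n]}=\R^n$. This is the tangent cone of $P_{[n+1]}$ at $a_1+\dots+a_{n+1}$, so this point is interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
We first show that an extension has mixed degree zero. Let $1\le|I|\le n$, $I_0:=I\cap[r+1]$ and $j:=|I\setminus I_0|$. If $I_0=\emptyset$, then $\widehat R_I=\{0\}\times j\Delta_k$ with $j\le k$, which is hollow. If $\emptyset\ne I_0\ne[r+1]$, then $\widehat R_I$ projects onto the hollow polytope $R_{I_0}$. If $I_0=[r+1]$, then $j\le k-1$, and an interior lattice point of $\widehat R_I$ would be an interior lattice point of the fiber over $0$. This fiber is $(1+j)\Delta_k$, which is hollow. So any $n$ members of the extension have mixed volume one. By (M1) and monotonicity, the same holds for lattice polytopes $P_i\subseteq\widehat R_i$ satisfying \eqref{star}.

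Conversely, let the mixed degree be zero. Every set of size $n$ is tight, so there is an inclusion-minimal tight set $T$. Let $k:=|T|$ and $r:=n-k$, and renumber so that $T=\{r+2,\dots,n+1\}$. By Theorem~\ref{EG} and minimality, we may assume that the $P_t$ with $t\in T$ are faces of $\{0\}\times\Delta_k$ in $L:=\{0\}\times\R^k$. Let $\pi(x,y):=x$ and $R_i:=\pi(P_i)$ for $i\le r+1$. After a translation, $R_1,\dots,R_{r+1}$ is a family as in Definition~\ref{ext}. We study the rational polytope
\[F:=P_{[r+1]}\cap L.\]

\emph{Claim. Every integral functional $\eta$ on $L$ extends to an integral functional $\tilde\eta$ on $\R^n$ whose maximum on $P_{[r+1]}$ is attained at a lattice point of $F$.}

This is clear for $r=0$. For $r\ge1$ put $\varphi(x,y):=(x,\eta(y))\in\R^{r+1}$. By (M2) and (M3),
\[1=\MV([0,e_{r+1}],\varphi(P_1),\dots,\varphi(P_r))=\sum_v w(v)\max(v(e_{r+1}),0).\]
So there is an integral $v$ with $v(e_{r+1})=1$ and $w(v)>0$. The functional $\tilde\eta:=v\circ\varphi$ extends $\eta$, and $\varphi(P_i^{\tilde\eta})=\varphi(P_i)^v$. The kernel of $v$ projects isomorphically onto $\R^r$. Hence, by (M1), there are lattice segments $S_i\subseteq P_i^{\tilde\eta}$, for $i\in[r]$, whose images under $\pi$ are linearly independent. Let $a$ be a vertex of $P_{r+1}^{\tilde\eta}$. By Lemma~\ref{vertex}, some vertex of $a+S_1+\dots+S_r$ is mapped by $\pi$ to an interior lattice point of $R_{[r+1]}$, that is, to $0$. This vertex proves the claim.

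Each vertex of $F$ is the unique maximizer of some integral functional, so $F$ is a lattice polytope. Let $I\subsetneq T$, possibly empty. The subspace $L$ meets the relative interior of $P_{[r+1]}+P_I$, and its intersection with this polytope is $F+P_I$. Hence
\[\iZ(F+P_I)\subseteq\iZ(P_{[r+1]}+P_I)=\emptyset.\]
In particular, $F$ is not a point. By Lemma~\ref{chi}(2), $F$ and any $k-1$ of the $P_t$ have mixed volume one. So Lemma~\ref{line} gives $\delta(F)=1$. Applying the claim to $\eta_0,\dots,\eta_k$, we obtain
\begin{equation}\label{sumone}
\sum_{i=1}^{r+1}\sum_{j=0}^kh_{P_i}(\tilde\eta_j)=\delta(F)=1.
\end{equation}

We now use $-\tilde\eta_1,\dots,-\tilde\eta_k$ as new coordinates $y_1,\dots,y_k$. This unimodular change affects neither $x$ nor the points of $L$. In the new coordinates, $\tilde\eta_0=y_1+\dots+y_k+u(x)$ for an integral functional $u$. For $i\le r+1$, translate $P_i$ along $L$ so that each $y_j$ has minimum $0$ on it. This preserves \eqref{sumone}, because $\sum_j\tilde\eta_j$ vanishes on $L$. Thus the integers $c_i:=h_{P_i}(\tilde\eta_0)$ have sum one. Every $(x,y)\in P_i$ satisfies $y\ge0$ and $y_1+\dots+y_k\le c_i-u(x)$. Therefore $c_i\ge h_{R_i}(u)$ and $P_i\subseteq\widehat R_i$.
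\end{proof}

\subsection{Mixed degree at most one -- exactly $n-1$ polytopes}\label{sec:curve}
A sum of $n-1$ members of a family of type (A) projects onto $(n-1)\Delta_{n-1}$. For type (B) it lies in $(n-1)E_n$, and for type (C) it lies in $n\Delta_n$. These three simplices are hollow. For the second one, note that $E_n$ is given by $x\ge0$ and
\begin{equation}\label{En}
x_1+x_2+2(x_3+\dots+x_n)\le2.
\end{equation}
This proves the `if' parts of Theorems~\ref{curve} and~\ref{one}.

Throughout, a polygon has dimension two. For a lattice polygon $B\subset\R^2=\R e_1+\R e_2$ we put
\[\Pi(B):=\conv(B\cup\{e_3,\dots,e_n\}).\]
The $n$-dimensional lattice polytopes in $\Pi(B)$ are the $\Pi(B')$ with $B'\subseteq B$. By the classification of hollow polygons, we have:
\begin{equation}\label{pyr}
\text{\emph{if $B$ is hollow, then any family of such polytopes is of type {\rm(A)} or {\rm(B)}.}}
\end{equation}
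Moreover, a family is of type (A) as soon as some integral linear map $\R^n\to\R^{n-1}$ sends each member onto a translate of $\Delta_{n-1}$. Such a map is surjective on the lattices, since the edge vectors of $\Delta_{n-1}$ are images of differences of vertices.

\begin{lemma}\label{sublattice}
Let $P_1,\dots,P_m$ be of type {\rm(A)} or {\rm(B)}. Let $M\subseteq\Z^n$ be a sublattice that contains, for each $i$, all differences of vertices of $P_i$. Then the family is also of type {\rm(A)} or {\rm(B)} with respect to $M$, once each member is translated to have its vertices in $M$.
\end{lemma}

\begin{proof}
For type (A) this follows from the preceding remark. So let $P_i=\Pi(B_i)$ with $B_i\subseteq2\Delta_2$, and let $b$ be a vertex of $B_1$. Then $M$ is generated by $M_0:=M\cap\R^2$ and the vectors $e_j-b$ for $j\ge3$. If $M_0=\Z^2$, then $M=\Z^n$ and we are done.

Otherwise $M_0$ has index $2$ or $4$, because lattice triangles in $2\Delta_2$ have normalized area $1$, $2$ or $4$. So $M_0$ lies in a sublattice of index two. The symmetries of $2\Delta_2$ permute these three sublattices transitively, and they extend to $E_n$. We may thus assume that $x_1$ is even on $M_0$. Then $x_1$ has constant parity on the vertices of each $B_i$. It must be even there, as $2\Delta_2$ has only two lattice points with odd $x_1$. Hence $(x_1/2,x_3,\dots,x_n)$ is integral on $M$ and maps every $P_i$ onto $\Delta_{n-1}$.
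\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}]
Let $P:=P_1+\dots+P_{n-1}$ be hollow. Since the members are full-dimensional, all non-empty subsums are hollow too.

\smallskip
\emph{Step 1: passing to monomials.} Lemma~\ref{chi}(3) and (M3) give
\[\sum_uw(u)\,(h_P(u)-1)=-2,\qquad\sum_uw(u)\,u=0.\]
A nonnegative linear relation is a nonnegative combination of nonnegative relations with minimal support. Hence there are primitive integral functionals $u_0,\dots,u_k$, any $k$ of which are linearly independent, and integers $a_0\ge\dots\ge a_k>0$ with
\[\sum_ja_ju_j=0,\qquad\sum_ja_j\,(h_P(u_j)-1)<0.\]
Put $d_i:=\sum_ja_jh_{P_i}(u_j)$. Then
\begin{equation}\label{degree}
d_1+\dots+d_{n-1}<a_0+\dots+a_k.
\end{equation}
The affine maps
\[\psi_i:\R^n\to\R^{k+1},\qquad\psi_i(p):=\bigl(h_{P_i}(u_j)-u_j(p)\bigr)_{j=0,\dots,k},\]
have a common integral linear part. We regard the image of a lattice point of $P_i$ as the exponent vector of a monomial in $k+1$ variables of weights $a_0,\dots,a_k$, and we call it a \emph{monomial of $P_i$}. All monomials of $P_i$ have weight $d_i$. As $u_j$ is not constant on $P_i$, \emph{every variable divides some monomial of $P_i$}. In particular $d_i\ge a_0$, and \eqref{degree} shows that $k\in\{n-1,n\}$.

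Suppose that all monomials of all $P_i$ have degree at most one in the first $n-1$ variables. Then the first $n-1$ coordinates of $\psi_i$ map $P_i$ onto an $(n-1)$-dimensional lattice polytope in $\Delta_{n-1}$, hence onto $\Delta_{n-1}$. So the family is of type (A). We may therefore assume that a monomial $\mu$ of $P_1$ has degree at least two in these variables. Then $d_1\ge2a_{n-2}$, and \eqref{degree} forces $k=n$.

\smallskip
\emph{Step 2: the weights.} Denote the variables by $T_1,\dots,T_{n-2},X,Y,Z$ and their weights by $\tau_1\ge\dots\ge\tau_{n-2}\ge\alpha\ge\beta\ge\gamma$. Then \eqref{degree} becomes
\[(d_1-2\alpha)+\sum_{j=1}^{n-2}(d_{j+1}-\tau_j)<\beta+\gamma-\alpha\le\gamma,\]
and all brackets are nonnegative. Some monomial of $P_{j+1}$ is divisible by $T_j$. The quotient has weight less than $\gamma$, so it is $1$, and $d_{j+1}=\tau_j$. Since also $d_{j+1}\ge\tau_1$, all $\tau_j$ have the same value $\tau$. We have shown that
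\begin{equation}\label{weights}
d_2=\dots=d_{n-1}=\tau\le d_1,\qquad 2\alpha\le d_1<\alpha+\beta+\gamma,\qquad\alpha-\beta<\gamma.
\end{equation}
Let $\psi_i':\R^n\to\R^n$ record the exponents of $X,Y,T_1,\dots,T_{n-2}$, in this order. These maps are bijective and have a common integral linear part.

\smallskip
\emph{Step 3: the case $\tau=\alpha$.} A monomial of $P_2$ is divisible by $Y$, and $\alpha-\beta<\gamma$. So $\beta=\alpha$. Since $d_1<3\alpha$, we get $\psi_1'(P_1)\subseteq2\Delta_n$. For $i\ge2$ we get $\psi_i'(P_i)\subseteq\Delta_n$, with equality because $P_i$ is $n$-dimensional. Therefore the common linear part is unimodular, and the family is of type (C).

\smallskip
\emph{Step 4: the case $\tau>\alpha$.} A monomial of $P_2$ is divisible by $X$, so $\tau\ge\alpha+\gamma$. Hence the monomials
\[T_jT_l,\quad T_jX,\quad T_jY,\quad X^3,\quad X^2Y,\quad XY^2,\quad X^2Z\]
have weight at least $\alpha+\beta+\gamma$. By \eqref{weights} they divide no monomial of any $P_i$. It follows that $\mu=X^2$ and $d_1=2\alpha$. The same exclusion then applies to $Y^4$ and $Y^3Z$, whose weights are at least $2\beta+2\gamma>2\alpha$. Consequently, for every monomial of $P_i$ other than $Y^3$, the corresponding point of $\psi_i'(P_i)$ satisfies \eqref{En}. If $Y^3$ does not occur, then $\psi'_i(P_i)\subseteq E_n$ for all $i$. Lemma~\ref{sublattice}, applied to the image $M$ of $\Z^n$ under the common linear part, finishes this case.

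Suppose now that $Y^3$ is a monomial of some $P_i$. Then $3\beta\le2\alpha$, so $\beta<\alpha$. We claim that $\tau=2\alpha$. If not, a monomial of $P_1$ divisible by $T_1$ has the form $T_1Z^c$ with $c\ge1$. Thus $\gamma$ divides $2\alpha-\tau$, and by \eqref{weights}
\[\tau\le2\alpha-\gamma<\alpha+\beta<3\beta.\]
So a monomial of $P_2$ divisible by $X$ is $X$ times a power of $Z$. Hence $\gamma$ divides $\tau-\alpha$, and therefore also $\alpha$ and $\tau$. Likewise, a monomial of $P_2$ divisible by $Y$ is $Y$ or $Y^2$ times a power of $Z$, so $\gamma$ divides $2\beta$. The weight of $Y^3$ is not $\tau$, so $3\beta=2\alpha$ is divisible by $\gamma$ as well. Thus $\gamma$ divides $\alpha-\beta$, which contradicts $0<\alpha-\beta<\gamma$.

So all $d_i$ equal $\tau=2\alpha$. Let $B$ be the convex hull of the exponent vectors of all monomials in $X,Y,Z$ of weight $\tau$. Every $\psi_i(P_i)$ lies in the convex hull of $B$ and the exponent vectors of $T_1,\dots,T_{n-2}$. In particular, $B$ is a polygon. With respect to the integer points of the hyperplane of weight $\tau$, this convex hull is isomorphic to $\Pi(B)$. An interior lattice point of $B$ would give a monomial of weight $\tau$ divisible by $XYZ$, contrary to \eqref{weights}. So $B$ is hollow, and we conclude by \eqref{pyr} and Lemma~\ref{sublattice}.
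\end{proof}

\subsection{Mixed degree at most one -- longer families}
It remains to fit together the structures that Theorem~\ref{curve} provides on different subfamilies. Let $\mathcal D$ be a set of $n$-dimensional lattice polytopes in $\R^n$.
\begin{itemize}
\item A rational line $\ell$ through $0$ is an \emph{axis} of $\mathcal D$ if $\pi_\ell$ maps all members onto translates of the same unimodular $(n-1)$-simplex.
\item A rational plane $H$ through $0$ is a \emph{base plane} of $\mathcal D$ if, in suitable lattice coordinates with $H=\R^2$, every member is a translate of some $\Pi(B)$.
\end{itemize}
Type (A) means that there is an axis, and type (B) implies that there is a base plane. Both notions are \emph{transitive}: for fixed $P\in\mathcal D$, a common axis or base plane of all pairs $\{P,Q\}\subseteq\mathcal D$ is one of $\mathcal D$. For base planes this holds because $B$ is the only $2$-face of $\Pi(B)$ parallel to $H$.

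We will use that two faces of a simplex with the same non-zero direction space coincide.

\begin{lemma}\label{axisplane}
Let $n\ge3$, let $B\ne B'$ be lattice polygons in $H=\R^2$, and let $\ell$ be an axis of $\{\Pi(B),\Pi(B')\}$.
\begin{enumerate}
\item If $\ell\subset H$, then $\pi_\ell(B)=\pi_\ell(B')$ is a segment of lattice length one.
\item If $\ell\not\subset H$, then $n=3$ and $B'$ is a translate of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi:=\pi_\ell$, $S:=\pi(\Pi(B))$ and $\pi(\Pi(B'))=S+v$.

(1) The two polytopes have the same image modulo $H$, so $v\in\pi(H)$. Comparing the fibers over $\pi_H(e_3)$ gives $v=0$. So $\pi(B)=\pi(B')$ is an edge of $S$.

(2) Here $\pi$ is injective on $H$. So $\pi(B)$ and $\pi(B')$ are parallel $2$-faces of $S$ and $S+v$, and $\pi(B')=\pi(B)+v$. Thus $B'$ is a translate of $B$, and $0\ne v\in\pi(H)$. If $n\ge4$, then $S$ has a vertex $\pi(e_j)\notin\pi(H)$. Both $\pi(e_j)$ and $\pi(e_j)+v$ are vertices of $S+v$ outside the face $\pi(B')$, and their difference is parallel to this face. This is impossible in a simplex.
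\end{proof}

The next lemma is essentially contained in \cite[Lemmas~3.2--3.4]{BB}. We prove it in the form we need.

\begin{lemma}\label{twoaxes}
Let $n\ge3$, and let $P,Q$ be $n$-dimensional lattice polytopes that are not translates. If $\{P,Q\}$ has two axes $\ell_1\ne\ell_2$, then $H:=\ell_1+\ell_2$ is a base plane, and there is no third axis.
\end{lemma}

\begin{proof}
Let $\pi_i:=\pi_{\ell_i}$ and $S_i:=\pi_i(P)$. As $P$ has more vertices than $S_i$, two of them differ by a non-zero vector $f_i\in\ell_i$. Then $\pi_2(f_1)$ is an edge vector of $S_2$, and $\pi_1(f_2)$ is an edge vector of $S_1$. It follows that $f_1,f_2$ is a basis of $H\cap\Z^n$. Moreover, $S:=\pi_H(P)$ is a unimodular simplex, obtained from each $S_i$ by contracting one edge.

Translate $Q$ so that $\pi_1(Q)=S_1$. Then $\pi_H(Q)=S$, so a further translation by an integer multiple of $f_1$ gives $\pi_2(Q)=S_2$. Now all vertices of $P$ and $Q$ lie in the set $V$ of points that map to a vertex of $S_1$ and to a vertex of $S_2$. These points correspond to the pairs of vertices of $S_1$ and $S_2$ with the same image in $S$.

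If the two edges were contracted to different vertices of $S$, we would have $|V|=2+2+(n-3)=n+1$, and thus $P=Q$. So $V$ consists of the vertices of a lattice square with sides $f_1,f_2$, together with one point over each of the other $n-2$ vertices of $S$. Both $P$ and $Q$ contain these $n-2$ points and at least three vertices of the square. Hence $H$ is a base plane.

The two base polygons are different subpolygons of the square. So they are not translates, and together they contain all four vertices. By Lemma~\ref{axisplane}, every axis lies in $H$ and projects the square onto a segment of length one. Only $\ell_1$ and $\ell_2$ do so.
\end{proof}

\begin{lemma}\label{twoplanes}
Let $n\ge4$, $P=\Pi(B)$ and $Q=\Pi(B')$ with $B\ne B'$. Suppose that $\{P,Q\}$ has a base plane $H'$ other than $H=\R^2$. Then $B$ and $B'$ are triangles that have edges on a common affine line $g$ and the same vertex opposite to $g$. The direction of $g$ is the unique axis of $\{P,Q\}$.
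\end{lemma}

\begin{proof}
Put $A:=\{e_3,\dots,e_n\}$. Let $F$ and $F'$ be the $2$-faces of $P$ and $Q$ parallel to $H'$, and let $U$ and $U'$ be the sets of the $n-2$ remaining vertices. By assumption there is a vector $v$ with $U'=U+v$ and $\operatorname{aff}F'=\operatorname{aff}F+v$.

Every $2$-face of $P$ other than $B$ is a triangle with a vertex in $A$. So $P$ has $n+1$ vertices and $B$ is a triangle. The same holds for $Q$ and $B'$. The faces $\pi_H(F)$ and $\pi_H(F')$ of the simplex $\pi_H(P)=\pi_H(Q)$ have the same non-zero direction space, so they are equal. Thus $F\cap A=F'\cap A\ne\emptyset$. It follows that $\operatorname{aff}F=\operatorname{aff}F'$, so $v\in H'$. It also follows that $\pi_H(U)=\pi_H(U')$, so $v\in H$.

If $|F\cap A|\ge2$, then $\pi_H$ is injective on $\operatorname{aff}F$. This gives $F=F'$ and $v=0$, so $P=Q$, a contradiction. Hence $|F\cap A|=1$, and $B$ and $B'$ have edges on the line $g:=H\cap\operatorname{aff}F$. Since $n\ge4$, the sets $U$ and $U'$ share a point of $A$. As $\pi_H$ is injective on $U'$, we get $v=0$. So $B$ and $B'$ have the same third vertex.

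This vertex belongs to $U$, so it is the apex of a lattice pyramid structure on $P$, and it has lattice distance one from $g$. Therefore the direction of $g$ is an axis. By Lemma~\ref{axisplane}, every axis lies in the line $H\cap H'$.
\end{proof}

\begin{proposition}\label{helly}
Let $n\ge4$, and let $\mathcal D$ be a finite set of at least three $n$-dimensional lattice polytopes, no two of which are translates. If every triple in $\mathcal D$ is of type {\rm(A)} or {\rm(B)}, then $\mathcal D$ is of type {\rm(A)} or {\rm(B)}.
\end{proposition}

\begin{proof}
We may assume that $\mathcal D$ has no axis. By Lemma~\ref{axisplane}, every axis of a pair in $\mathcal D$ lies in every base plane of that pair.

\smallskip
\emph{Step 1: for $P\ne Q$ and any $R$ in $\mathcal D$, there is a base plane $H$ of $\{P,Q\}$ such that $\pi_H(R)$ is a translate of $\pi_H(P)$.} Suppose that $\{P,Q\}$ has no base plane. Then every triple containing it has an axis, while the pair has only one by Lemma~\ref{twoaxes}. This would be an axis of $\mathcal D$. So the pair has a base plane. If $\{P,Q,R\}$ has a base plane, we take that one. Otherwise $\{P,Q,R\}$ has an axis, and any base plane of the pair will do, since it contains this axis.

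\smallskip
\emph{Step 2: every triple has a base plane.} Suppose that $\{P_1,P_2,P_3\}$ has none. Then it has an axis $\ell$. Let $R\in\mathcal D$, and choose base planes $H_{12},H_{13},H_{23}$ of the three pairs as in Step~1. They contain $\ell$, and they are distinct by transitivity. Their images in $\R^n/\ell$ are three axes of $\{\pi_\ell(P_1),\pi_\ell(R)\}$. By Lemma~\ref{twoaxes} in dimension $n-1\ge3$, these two polytopes are translates. As $R$ was arbitrary, $\ell$ is an axis of $\mathcal D$, a contradiction.

\smallskip
\emph{Step 3: $\mathcal D$ has a base plane.} If some pair has only one base plane, this follows from Step~2 and transitivity. Otherwise Lemma~\ref{twoplanes} applies to every pair, so each pair $\{P,Q\}$ has a unique axis $\ell_{PQ}$. Since $\mathcal D$ has no axis, there are $P,Q,R$ with $\ell_{PQ}\ne\ell_{PR}$. By transitivity, $\ell_{QR}$ differs from both.

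By Step~2, we may write these polytopes as $\Pi(B_P)$, $\Pi(B_Q)$, $\Pi(B_R)$. Lemma~\ref{twoplanes} provides three pairwise non-parallel lines $g_{PQ},g_{PR},g_{QR}$. The triangle $B_P$ has edges on $g_{PQ}$ and $g_{PR}$, so its vertex opposite to $g_{PQ}$ lies on $g_{PR}$. This is also the vertex of $B_Q$ opposite to $g_{PQ}$, so it lies on $g_{QR}$. In the same way, the vertex of $B_P$ opposite to $g_{PR}$ lies on $g_{QR}$. Thus $B_P$ is the triangle bounded by the three lines. By symmetry so is $B_Q$, which contradicts $B_P\ne B_Q$.

\smallskip
\emph{Step 4: conclusion.} We can now write the members as $\Pi(B_1),\dots,\Pi(B_s)$. For any three of them, the sum $\Pi(B_i)+\Pi(B_j)+(n-3)\Pi(B_l)$ is hollow, as noted at the start of Subsection~\ref{sec:curve}. Its projection to the last $n-2$ coordinates is $(n-1)\Delta_{n-2}$, which has $(1,\dots,1)$ as an interior point. Over this point, the coefficients of the bases in the $n-1$ summands add up to one, and they are otherwise arbitrary nonnegative numbers. So the fiber is $\conv(B_i\cup B_j\cup B_l)$, and this polygon is hollow.

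By \eqref{pyr}, it suffices to show that $\conv(B_1\cup\dots\cup B_s)$ is hollow. Suppose that it has an interior lattice point, which we take as the origin of $\R^2$. Among the vertices of the $B_i$, choose a minimal set that positively spans $\R^2$. Such a set has three elements, or it has the form $\{p,p',q,q'\}$, where $p'$ and $q'$ are negative multiples of $p$ and $q$. The first case contradicts the previous paragraph. In the second case, let $p\in B_i$. The polygon $B_i$ contains a point $b$ off the line $\R p$, say on the same side as $q$. Then $p,b,p',q'$ positively span $\R^2$ and lie in at most three of the polygons. This is again a contradiction.
\end{proof}

Families with only two different members need a separate argument.

\begin{lemma}\label{koenig}
Let $n\ge4$, and let $Q\subseteq2\Delta_n$ be an $n$-dimensional lattice polytope such that $(n-3)\Delta_n+2Q$ is hollow. Then the pair $\Delta_n,Q$ is of type {\rm(A)} or {\rm(B)}.
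\end{lemma}

\begin{proof}
We use barycentric coordinates $x_0,\dots,x_n$. Thus $\Delta_n$ is the convex hull of the standard basis $f_0,\dots,f_n$ of $\R^{n+1}$, and the lattice points of $Q$ have the form $f_i+f_j$. In a square matrix of size $n+1$, mark the position $(i,j)$ whenever $f_i+f_j\in Q$.

Suppose that five marked positions lie in distinct rows and columns. The average $q\in Q$ of the corresponding points has all coordinates at most $2/5$. Then $(1,\dots,1)-2q$ has positive coordinates with sum $n-3$. So $(1,\dots,1)$ is an interior lattice point of $(n-3)\Delta_n+2Q$, which is excluded.

By K\H{o}nig's theorem, the marked positions are therefore covered by a set $I$ of rows and a set $J$ of columns with $|I|+|J|\le4$. Put $z:=\mathbf 1_I+\mathbf 1_J$. The marking is symmetric, so $z_i+z_j\ge2$ whenever $f_i+f_j\in Q$. Since $n+1\ge5$, some $z_j$ vanishes. As $Q$ is $n$-dimensional, it contains a point $f_i+f_j$ for this $j$, and then $z_i=2$. After permuting the coordinates, we thus have $z\le(2,2,0,\dots,0)$ or $z\le(2,1,1,0,\dots,0)$.

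In the first case $x_2+\dots+x_n\le1$ on $Q$, and $(x_2,\dots,x_n)$ maps both polytopes onto $\Delta_{n-1}$. In the second case $2x_0+x_1+x_2\ge2$ on $Q$. Since the coordinates sum to $2$ on $Q$, this is \eqref{En}, and both polytopes lie in $E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Let the mixed degree be at most one. By Theorem~\ref{curve}, every subfamily with $n-1\ge3$ members is of one of the three types. Let $\mathcal D$ contain one member of the family from each translation class. Types (A) and (B) are not affected by repeating members, so they depend only on $\mathcal D$.

Let $|\mathcal D|\ge3$. Any triple in $\mathcal D$ lies in a subfamily with $n-1$ members. This subfamily is not of type (C), since that type allows only two translation classes. So Proposition~\ref{helly} applies.

Let $|\mathcal D|\le2$, and choose a subfamily with $n-1$ members that contains $\mathcal D$. If it is of type (A) or (B), then so is the whole family. Otherwise we may assume that $\mathcal D=\{\Delta_n,Q\}$, where $Q\subseteq2\Delta_n$ and the class of $\Delta_n$ occurs at least $n-2$ times. If the class of $Q$ occurs only once, the family is of type (C). If it occurs at least twice, then $(n-3)\Delta_n+2Q$ is hollow, and Lemma~\ref{koenig} completes the proof.
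\end{proof}

\end{document}
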